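\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}

\begin{document}
\begin{center}
{\bf\Large Schur positivity of affine Stanley symmetric functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Stanley symmetric functions are Schur positive, but their affine analogues
may have negative Schur coefficients. McNamara determined when this happens for
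cylindric skew Schur functions, which correspond to $321$-avoiding affine
permutations. We solve the problem for all affine permutations. An affine
Stanley symmetric function is Schur positive if and only if its index lies in a
finite parabolic subgroup or belongs to an explicit family of elements that we
call coils. In both cases the function is an ordinary Stanley symmetric function.
The proof rests on removing maximal cyclically increasing factors and on a
formula for the Schur expansion when the index has a single right-to-left
minimum. As applications, we determine the affine Stanley symmetric functions
that are Schur functions and the dual $k$-Schur functions that are Schur positive.

\noindent\emph{AMS Mathematics Subject Classification 2020:} 05E05, 05A05, 20F55

\noindent\emph{Keywords:} Schur positivity, affine Stanley symmetric function,
affine permutation, nilCoxeter algebra, dual $k$-Schur function

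\section{Introduction}

A symmetric function $\phi=\sum_\lambda c_\lambda s_\lambda$, written in the basis
of Schur functions, is called Schur positive if $c_\lambda\ge0$ for all partitions
$\lambda$. For integer coefficients this says that $\phi$ is the character of a
polynomial representation of the general linear group. We refer to \cite{Mac}
for background on symmetric functions.

A basic family with this property was introduced by Stanley \cite{Sta}, who
attached a symmetric function $F_w$ to each permutation $w$ in order to count its
reduced words. Edelman and Greene \cite{EG} and Lascoux and Sch\"utzenberger
\cite{LS} proved that $F_w$ is Schur positive. Moreover, $F_w$ is a single Schur
function exactly when $w$ is vexillary, that is, avoids the pattern $2143$
\cite{LS,Sta}.

Lam \cite{Lam06} extended Stanley's construction to the affine symmetric group
$\wS_n$. The resulting affine Stanley symmetric functions $\wF_w$ include the
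dual $k$-Schur functions of Lapointe and Morse \cite{LM} and the cylindric skew
Schur functions of Postnikov \cite{Pos}. Several positivity theorems are known for
them. Lam \cite{Lam08} proved that $\wF_w$ is a nonnegative combination of dual
$k$-Schur functions, and Lee \cite{Lee} proved that cylindric skew Schur functions
expand positively in cylindric Schur functions. The Schur coefficients indexed by
partitions in a suitable rectangle are Gromov--Witten invariants in the cylindric
case \cite{Pos}, and describe the classes of positroid varieties for bounded affine
permutations \cite{KLS}.

The complete Schur expansion of $\wF_w$, however, can contain negative terms. This
raises the problem of deciding for which $w$ the theorem of Edelman--Greene and
Lascoux--Sch\"utzenberger remains true. In the closing comments of \cite{Lam06},
Lam asked the related question of which affine Stanley symmetric functions are
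Schur, skew Schur or cylindric. The closest earlier result is due to McNamara.

\begin{thm}[\cite{McN}]\label{thm-mcn}
Consider a cylindric skew shape on the cylinder $\Z^2/(-k,n-k)\Z$, where
$k,n-k\ge2$. Its cylindric skew Schur function is Schur positive if and only if the
shape is isomorphic to an ordinary skew shape.
\end{thm}

Cylindric skew Schur functions correspond to $321$-avoiding affine permutations
\cite{Lam06}. To our knowledge, no classification was known for general affine
permutations, and the purpose of this paper is to give one. Let $s_i$ denote the
simple generators of $\wS_n$, with indices read modulo $n$. We call $w\in\wS_n$ a
\emph{coil} if
\begin{equation}\label{eq-coil}
w=s_is_{i+1}\cdots s_{i+p-1}\,z,\qquad p\ge n,\qquad
z\in\langle s_j: i+p-n<j<i+n-2\rangle
\end{equation}
for some integers $i$ and $p$. Our main result, Theorem \ref{thm-main}, states that
$\wF_w$ is Schur positive if and only if $w$ is a coil or some generator is absent
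from the reduced words of $w$. For a coil, $\wF_w$ is obtained from the Schur
expansion of $F_z$ by attaching a first column of length $p$ to every shape. Coils
with $z\ne1$ exist for all $n\ge4$. They contain the pattern $321$, so they do not
occur in the cylindric setting.

As in McNamara's work, we use the fact that Schur positivity is inherited under
skewing. The main new observation is that, when every generator occurs in $w$,
removing the longest cyclically increasing factor does not shorten the longest
cyclically decreasing one. This forces a negative coefficient unless $w$ has just
one right-to-left minimum in each period. For those elements we compute the Schur
expansion in the nilCoxeter algebra of Fomin and Stanley \cite{FS}.

Section \ref{sec-pre} collects the definitions and known results that we use.
Section \ref{sec-factor} studies maximal cyclic factors and settles the case of at
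least two minima. Section \ref{sec-main} treats the remaining case and proves the
classification. Applications are given in Section \ref{sec-app}, and some open
problems in Section \ref{sec-future}.

\section{Preliminaries}\label{sec-pre}

We assume $n\ge3$ throughout.For $n=2$ every element has the form $s_is_{i+1}\cdots s_{i+p-1}$ and its affine
Stanley symmetric function is $e_p$, so there is nothing to decide. For integers
$i,j$, the symbols $[i,j]$, $(i,j]$ and $(i,j)$ denote intervals of integers.

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions in $x_1,x_2,\ldots$. Write $h_r$
and $e_r$ for the complete and elementary symmetric functions, $\lambda'$ for the
conjugate of $\lambda$, and $\psi^\perp$ for the adjoint of multiplication by
$\psi$. For a nonzero $\phi=\sum c_\lambda s_\lambda$, define its width and height by
\[
\wid(\phi)=\max\{\lambda_1:c_\lambda\ne0\},\qquad
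\hgt(\phi)=\max\{\lambda'_1:c_\lambda\ne0\}.
\]
By the Pieri rules, $\wid(\phi)$ is the largest $r$ with $h_r^\perp\phi\ne0$, and
$\hgt(\phi)$ is the largest $r$ with $e_r^\perp\phi\ne0$. The function
\[
\tp(\phi)=e_{\hgt(\phi)}^\perp\phi
\]
is obtained by keeping the terms of maximal height and deleting their first
columns. The operators $h_r^\perp$ and $e_r^\perp$ preserve Schur positivity and do
not increase the height.

The maps $H(t)=\sum_rt^rh_r^\perp$ and $E(t)=\sum_rt^re_r^\perp$ are ring
automorphisms of $\Lambda[t]$. They satisfy $H(t)\phi=\phi(t,x_1,x_2,\ldots)$ and
$E(t)=H(-t)^{-1}$. Since $\tp(\phi)$ is the leading coefficient of $E(t)\phi$, we have
\begin{equation}\label{eq-top}
\tp(\phi\psi)=\tp(\phi)\tp(\psi).
\end{equation}

We also need the conjugates of Bernstein's operators,
\[
\Col_p(\phi)=\sum_{r\ge0}(-1)^re_{p+r}\,h_r^\perp\phi .
\]

\begin{prop}[{\cite[Section I.5]{Mac}}]\label{prop-bern}
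If $p\ge\nu'_1$, then $\Col_p(s_\nu)=s_\lambda$, where
$\lambda'=(p,\nu'_1,\nu'_2,\ldots)$.
\end{prop}

\subsection{Affine permutations}

The material in this subsection is standard; see \cite{BB}. The group $\wS_n$
consists of the bijections $w:\Z\to\Z$ with $w(x+n)=w(x)+n$ whose total displacement
$\sum_{x=1}^n(w(x)-x)$ is zero. The product is composition, and $s_i$ exchanges
$i+qn$ and $i+1+qn$ for all $q$. We view $w$ as the word whose entry in position
$x$ is $w(x)$.

An inversion of $w$ is a pair of positions $x<x'$ with $w(x)>w(x')$. The length
$\ell(w)$ is the number of inversions up to translation by $n$. For every $x$ we have
\begin{equation}\label{eq-disp}
x-w(x)=\#\{x'<x:w(x')>w(x)\}-\#\{x'>x:w(x')<w(x)\}.
\end{equation}
An element $u$ is a right factor of $w$ if $\ell(w)=\ell(wu^{-1})+\ell(u)$. This
holds exactly when every inversion of $u$ is an inversion of $w$.

The support $\supp(w)\subseteq\Z/n\Z$ is the set of indices occurring in a reduced
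word of $w$. Integers are identified with their residues when we speak of supports.
We have $i\notin\supp(w)$ if and only if $w(x)<w(x')$ whenever $x\le i<x'$, and in
that case $w$ permutes the integers $x\le i$. We call $w$ \emph{full} if
$\supp(w)=\Z/n\Z$.

The components of a proper subset of $\Z/n\Z$ are its maximal cyclic intervals. If
$w$ is not full, then $w=\prod_Iw_I$, where $I$ runs over the components of
$\supp(w)$ and $\supp(w_I)=I$. The factors $w_I$ move disjoint sets of integers. Let
$c(w)$ be the number of residues $i\in\supp(w)$ with $i-1\notin\supp(w)$. Thus $c(w)$
is the number of components if $w$ is not full, and $c(w)=0$ if $w$ is full.

A position $x$ is a (left-to-right) \emph{maximum} of $w$ if $w(x')<w(x)$ for all
$x'<x$. It is a (right-to-left) \emph{minimum} if $w(x')>w(x)$ for all $x'>x$. Both
notions depend only on $x$ modulo $n$, and maxima and minima exist because $w(x)-x$
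is bounded. Let $a(w)$ be the number of residues that are not maxima, and let $b(w)$
be the number of residues that are not minima. Then $a(w),b(w)\le n-1$.

\subsection{Affine Stanley symmetric functions}

For a proper subset $S$ of $\Z/n\Z$, let $d_S$ be the product of the elements
$s_js_{j-1}\cdots s_i$ over the components $[i,j]$ of $S$. For each component, $d_S$
sends $i$ to $j+1$ and sends $x$ to $x-1$ for $i<x\le j+1$. The elements $d_S$ are
called cyclically decreasing, and their inverses cyclically increasing. Following
Lam \cite{Lam06}, we define
\[
\wF_w(x_1,\ldots,x_N)=\sum x_1^{\ell(w^1)}\cdots x_N^{\ell(w^N)},
\]
summed over the factorizations $w=w^1\cdots w^N$ into cyclically decreasing elements
whose lengths add up to $\ell(w)$. Letting $N\to\infty$ gives $\wF_w$.

\begin{thm}[\cite{Lam06}]\label{thm-lam}
The series $\wF_w$ is a symmetric function, and $h_r^\perp\wF_w=0$ for $r\ge n$.
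For $0\le r\le n-1$ we have
\[
h_r^\perp\wF_w=\sum_u\wF_{wu^{-1}},\qquad e_r^\perp\wF_w=\sum_v\wF_{wv^{-1}},
\]
where $u$ and $v$ run over the cyclically decreasing and the cyclically increasing
right factors of $w$ of length $r$, respectively.
\end{thm}

The second formula expresses Lam's description of the noncommutative elementary
symmetric functions. The restriction $r\le n-1$ in it is essential.

Rotating the indices of the generators does not change $\wF_w$. If $w$ is not full,
then a rotation carries it into $S_n=\langle s_1,\ldots,s_{n-1}\rangle$. In this case
$\wF_w$ is an ordinary Stanley symmetric function, and we also denote it by $F_w$.

\begin{thm}[\cite{EG,LS}]\label{thm-eg}
For $w\in S_n$, the function $F_w$ is Schur positive and has height at most $n-1$.
\end{thm}

\section{Maximal cyclic factors}\label{sec-factor}

In this section we show that $\wF_w$ has a negative Schur coefficient whenever $w$ is
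full and $b(w)\le n-2$. The idea is that Schur positivity would confine every shape
to a rectangle with $b(w)$ rows and $a(w)$ columns, while a hook that does not fit
in this rectangle can be removed from $\wF_w$.

The uniqueness of the longest cyclic factors is known \cite{Den,Lam06}. We include a
proof because we need their explicit form.

\begin{prop}\label{prop-max}
Let $w\in\wS_n$.
\begin{itemize}
\item[(1)] We have $\wid(\wF_w)=a(w)$.
\item[(2)] Let $S$ be the set of residues that are not minima of $w$, and put
$w^\flat=wd_S$. Then $d_S^{-1}$ is the unique longest cyclically increasing right
factor of $w$. Consequently,
\[
e_{b(w)}^\perp\wF_w=\wF_{w^\flat},\qquad
e_r^\perp\wF_w=0\quad\text{for }b(w)<r\le n-1.
\]
\end{itemize}
\end{prop}

\begin{proof}
Comparing inversions, we see that $d_T$ is a right factor of $w$ if and only if
$w(i)>w(x)$ for every component $[i,j]$ of $T$ and all $i<x\le j+1$. In that case
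$T+1$ contains no maximum. Conversely, suppose that $T+1$ consists of all residues
that are not maxima. Then $i$ is the last maximum before $x$, so $w(i)>w(x)$. Hence
the longest cyclically decreasing right factor has length $a(w)$, and (1) follows
from Theorem \ref{thm-lam}.

Similarly, $d_T^{-1}$ is a right factor of $w$ if and only if $w(x)>w(j+1)$ for every
component $[i,j]$ of $T$ and all $x\in[i,j]$. This forces $T\subseteq S$. It holds
for $T=S$, since $j+1$ is then the first minimum after $x$. This proves (2).
\end{proof}

The element $w^\flat$ has a simple description. Cut the word of $w$ into blocks, each
ending at a minimum. Then $w^\flat$ is obtained by moving the last entry of each block
to the front of that block. The next result records the effect on the width.

\begin{prop}\label{prop-hook}
For every $w\in\wS_n$ we have $a(w^\flat)=a(w)-c(w)$. In particular,
$a(w^\flat)=a(w)$ if $w$ is full.
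\end{prop}

\begin{proof}
The last entry of a block is smaller than the other entries of the block and than all
later entries. Hence an entry that is not last in its block has the same larger
entries to its left in $w$ and in $w^\flat$. The same holds for the entry of a block
of size one.

Now take a block of size at least two that starts in position $i$. Its last entry does
not occupy a maximum of $w$. It occupies a maximum of $w^\flat$ exactly when it
exceeds all entries before position $i$, which is equivalent to $i-1\notin\supp(w)$.
Thus $a(w)-a(w^\flat)$ counts the residues $i$ such that $i-1\notin\supp(w)$ and a
block of size at least two starts at $i$.

If $i-1\notin\supp(w)$, then $i-1$ is a minimum, so a block starts at $i$. This block
has size one exactly when $w(i)$ is smaller than all later entries, that is, when
$i\notin\supp(w)$. The count is therefore $c(w)$.
\end{proof}

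We can now carry out the argument described above.

\begin{thm}\label{thm-two}
If $w$ is full and $b(w)\le n-2$, then $\wF_w$ is not Schur positive.
\end{thm}

\begin{proof}
Put $a=a(w)$ and $b=b(w)$. Both are positive since $w\ne1$. Propositions
\ref{prop-max} and \ref{prop-hook} give
\[
(h_ae_b)^\perp\wF_w=h_a^\perp\wF_{w^\flat}\ne0.
\]
By the Pieri rule, $h_ae_b=s_{(a+1,1^{b-1})}+s_{(a,1^b)}$. Since $\wid(\wF_w)=a$, the
operator $s_{(a+1,1^{b-1})}^\perp$ annihilates $\wF_w$. So some Schur function
occurring in $\wF_w$ has at least $b+1$ rows. If $\wF_w$ were Schur positive, it would
follow that $e_{b+1}^\perp\wF_w\ne0$. As $b+1\le n-1$, this contradicts
Proposition \ref{prop-max}(2).
\end{proof}

\begin{exam}
Let $n=4$ and $w=s_0s_2s_1s_3$. Then $a(w)=b(w)=2$ and $w^\flat=s_0s_2$. We have
\[
\wF_w=m_{22}+2m_{211}+4m_{1111}=s_{22}+s_{211}-s_{1111},
\]
where $m_\lambda$ is the monomial symmetric function. The two terms with more than two
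rows cancel under $e_3^\perp$.
\end{exam}

\section{Schur positivity of affine Stanley symmetric functions}\label{sec-main}

It remains to study the elements with $b(w)=n-1$, which have one minimum in each
period. Deleting these minima leaves an affine permutation of period $n-1$. We first
describe this operation, then use it to compute the Schur expansion, and finally
determine when the expansion is positive.

Put $m=n-1$, and denote the generators of $\wS_m$ by $\sigma_j$. For $\alpha\in\Z$,
let $\iota_\alpha$ be the increasing bijection from $\Z$ to
$\Z\setminus(\alpha+1+n\Z)$ with $\iota_\alpha(\alpha)=\alpha$. For
$\alpha,\beta\in\Z$ and $y\in\wS_m$, define a bijection $W(\alpha,y,\beta)$ of $\Z$ by
\[
\beta+1+qn\longmapsto\alpha+1+qn,\qquad
\iota_\beta(x)\longmapsto\iota_\alpha(y(x))\qquad(q,x\in\Z).
\]
The following rules are immediate from the definition:
\begin{gather}
W(\alpha,y,\beta)\,W(\beta,y',\gamma)=W(\alpha,yy',\gamma),\qquad
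W(\alpha,1,\alpha+1)=s_{\alpha+1},\label{eq-W1}\\
W(\alpha,\sigma_j,\alpha)=
\begin{cases}
s_j&\text{if }\alpha-m<j<\alpha,\\
s_\alpha s_{\alpha+1}s_\alpha&\text{if }j=\alpha,\\
s_{j+1}&\text{if }\alpha<j<\alpha+m.
\end{cases}\label{eq-W2}
\end{gather}
In particular, $W(\alpha,y,\beta)\in\wS_n$.

Conversely, every $w\in\wS_n$ with $w(\beta+1)=\alpha+1$ equals $W(\alpha,y,\beta)$
for a unique $y\in\wS_m$. Indeed, the defining rule determines a bijection $y$ with
$y(x+m)=y(x)+m$. Write $y=\tau^qy_0$, where $\tau(x)=x+1$ and $y_0\in\wS_m$. The
bijection $W(\alpha,\tau,\alpha)$, given by the same rule, has total displacement $n$.
Since total displacement is additive, we get $q=0$.

Counting separately the inversions that involve $\beta+1+n\Z$, and using
\eqref{eq-disp}, we obtain
\begin{equation}\label{eq-length}
\ell\bigl(W(\alpha,y,\beta)\bigr)=\ell(y)+\beta-\alpha+2\,\#\{x>\beta:y(x)\le\alpha\}.
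\end{equation}
We call the triple $(\alpha,y,\beta)$ \emph{reduced} if $y(x)>\alpha$ for all
$x>\beta$. This means that $\beta+1$ is a minimum of $W(\alpha,y,\beta)$, and by
\eqref{eq-disp} it implies $\alpha\le\beta$.

\begin{prop}\label{prop-W}
Let $(\alpha,y,\beta)$ be reduced and $w=W(\alpha,y,\beta)$.
\begin{itemize}
\item[(1)] For $j\in[\beta-m,\beta]$, we have $j\notin\supp(w)$ if and only if
$j\le\alpha$ and $j\notin\supp(y)$.
\item[(2)] We have $b(w)=m$ if and only if $(\alpha,y,\beta-m)$ is reduced. In that
case $w^\flat=W(\alpha,y,\beta-m)$.
\item[(3)] We have
\[
\wF_w(x_1,\ldots,x_N)=\sum\prod_{i=1}^Nx_i^{\ell(y^i)+\alpha_i-\alpha_{i-1}}.
\]
The sum is over all sequences $\alpha=\alpha_0,\ldots,\alpha_N=\beta$ with steps $0$ or
$1$, and all length-additive factorizations $y=y^1\cdots y^N$ into cyclically
decreasing elements, such that $\alpha_i\notin\supp(y^i)$ whenever
$\alpha_i=\alpha_{i-1}$.
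\end{itemize}
\end{prop}

\begin{proof}
(1) The entries of $w$ in positions at most $j$ are $\iota_\alpha(y(x))$ for $x\le j$
and $\alpha+1-qn$ for $q\ge1$. They are smaller than all the other entries if and only
if $j\notin\supp(y)$, $\iota_\alpha(j)<\alpha+1$ and
$\alpha+1-n<\iota_\alpha(j+1)$. The last two conditions say that
$\alpha-m\le j\le\alpha$, and the lower bound follows from $\beta\ge\alpha$.

(2) If $b(w)=m$, then the minima of $w$ form the class $\beta+1+n\Z$. The longest
cyclically increasing right factor is then
$s_{\beta-m+1}\cdots s_\beta=W(\beta-m,1,\beta)$. Conversely, if this element is a right
factor, then $b(w)=m$. By \eqref{eq-W1} and \eqref{eq-length}, it is a right factor
exactly when $(\alpha,y,\beta-m)$ is reduced.

(3) Let $w=w^1\cdots w^N$ be any factorization. Following the position $\beta+1$
through the factors, we can write $w^i=W(\alpha_{i-1},y^i,\alpha_i)$ in a unique way
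with $\alpha_N=\beta$. Then $\alpha_0=\alpha$ and $y=y^1\cdots y^N$. By
\eqref{eq-length}, the factorization of $w$ is length-additive if and only if that of
$y$ is length-additive and all the triples $(\alpha_{i-1},y^i,\alpha_i)$ are reduced.
A cyclically decreasing element lowers each integer by at most one. So in a
factorization counted by $\wF_w$ every step $\alpha_i-\alpha_{i-1}$ is $0$ or $1$. We
identify the possible factors in these two cases.

The element $d_S$ fixes $g+1$ exactly when $g,g+1\notin S$. By \eqref{eq-W2}, these
elements are the $W(g,\delta,g)$ with $\delta$ cyclically decreasing and
$g\notin\supp(\delta)$. Their length is $\ell(\delta)$.

The element $d_S$ sends $g+2$ to $g+1$ exactly when $g+1\in S$, and there are $2^m-1$
such sets $S$. Let $\delta$ be one of the $2^m-1$ cyclically decreasing elements of
$\wS_m$. Choose $f\in(g-m,g]$ outside $\supp(\delta)$. Write $\delta=\delta'\delta''$,
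where $\delta'$ and $\delta''$ are decreasing products of generators with indices in
$(g,f+m)$ and $(f,g]$, respectively. Then
\[
W(g,\delta,g+1)=W(g,\delta',g)\,s_{g+1}\,W(g+1,\delta'',g+1).
\]
By \eqref{eq-W2}, this is a decreasing product of $\ell(\delta)+1$ generators with
indices in $(f,f+m]$. Hence it is cyclically decreasing. Distinct $\delta$ give distinct
elements, so every $d_S$ with $g+1\in S$ arises once. This proves (3).
\end{proof}

The sum in part (3) can be evaluated when $y$ is not full. By a lift of a component
$I\subset\Z/m\Z$ we mean an interval of integers that maps bijectively onto $I$.

\begin{prop}\label{prop-formula}
Let $(\alpha,y,\beta)$ be reduced, let $p=\beta-\alpha$, and suppose that
$\gamma\in[\alpha,\beta]$ lies outside $\supp(y)$. For each component $I$ of $\supp(y)$
there is $\Phi^I(t)\in\Lambda[t]$, depending only on $n,\alpha,\beta,\gamma$ and $y_I$,
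such that the coefficients of $\prod_I\Phi^I(t)=\sum_r\Phi_rt^r$ satisfy
\begin{equation}\label{eq-formula}
\wF_{W(\alpha,y,\beta)}=\sum_{r\ge0}\Col_{p+r}(\Phi_r).
\end{equation}
Each nonzero $\Phi_r$ has height at most $m-1$. If $I$ contains neither $\alpha$ nor
$\beta$ and has exactly $q$ lifts contained in $[\alpha,\beta]$, then
\begin{equation}\label{eq-plain}
\Phi^I(t)=H(-t)^{q-1}F_{y_I}.
\end{equation}
\end{prop}

\begin{proof}
The element $y$ lies in the copy of $S_m$ generated by
$\sigma_{\gamma+1},\ldots,\sigma_{\gamma+m-1}$. We work in its nilCoxeter algebra. This
algebra has a basis $\{u_v\}$, with $u_vu_{v'}=u_{vv'}$ if the lengths add and
$u_vu_{v'}=0$ otherwise. Write $u_i$ for the basis element of $\sigma_{\gamma+i}$, and
$\langle Y,v\rangle$ for the coefficient of $u_v$ in $Y$. Set
\[
A(x)=(1+xu_{m-1})\cdots(1+xu_1),\qquad
B(x)=(1+xu_1)\cdots(1+xu_{m-1})=A(-x)^{-1}.
\]
Fomin and Stanley \cite{FS} proved that $A(x)$ and $A(t)$ commute. Hence $A(x)$ and
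$B(t)$ commute. A subscript ${<}\rho$ or ${>}\rho$ will mean that only the factors
with $i<\rho$ or $i>\rho$ are kept. The same result shows that $A_{<\rho}(x)$ and
$B_{<\rho}(t)$ commute.

For $j\in\Z$, let $A^{(j)}(x)$ be obtained from $A(x)$ by omitting the factor that
belongs to $\sigma_j$. Nothing is omitted if $j\equiv\gamma\pmod m$. Define
\[
T_N(\alpha,\beta)=\sum M_1\cdots M_N,\qquad
M_i=\begin{cases}
A^{(\alpha_i)}(x_i)&\text{if }\alpha_i=\alpha_{i-1},\\
x_iA(x_i)&\text{if }\alpha_i=\alpha_{i-1}+1,
\end{cases}
\]
summed over the sequences $\alpha=\alpha_0,\ldots,\alpha_N=\beta$ with steps $0$ or $1$.
By Proposition \ref{prop-W}(3),
\[
\wF_{W(\alpha,y,\beta)}(x_1,\ldots,x_N)=\langle T_N(\alpha,\beta),y\rangle.
\]

For $j\le\gamma$, write $j=\gamma-km+\rho$ with $k\ge1$ and $1\le\rho\le m$, and put
\[
L_j=B_{<\rho}(t)A(-t)^k.
\]
Then $L_\gamma=1$. We claim that, for $j<\gamma$,
\begin{equation}\label{eq-L}
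tA^{(j)}(x)L_j+xA(x)L_{j+1}=(t+x)L_jA(x).
\end{equation}
If $\rho=m$, then $A^{(j)}=A$ and $L_j=L_{j+1}=A(-t)^{k-1}$, so \eqref{eq-L} holds. If
$\rho<m$, the commutation relations and $u_\rho^2=0$ give
\begin{align*}
&tA^{(j)}(x)B_{<\rho}(t)+xA(x)B_{<\rho+1}(t)\\
&\qquad=A_{>\rho}(x)\bigl(tB_{<\rho}(t)A_{<\rho}(x)
 +xB_{<\rho+1}(t)A_{<\rho+1}(x)\bigr)\\
&\qquad=A_{>\rho}(x)B_{<\rho}(t)\bigl(t+x(1+tu_\rho)(1+xu_\rho)\bigr)A_{<\rho}(x)\\
&\qquad=(t+x)B_{<\rho}(t)A(x).
\end{align*}
Multiplying on the right by $A(-t)^k$ proves the claim.

The anti-automorphism $u_i\mapsto u_{m-i}$ fixes $A(x)$ and exchanges
$A^{(\gamma-d)}(x)$ with $A^{(\gamma+d)}(x)$. For $d\ge0$, let $R_{\gamma+d}$ be the
image of $L_{\gamma-d}$. Then $R_\gamma=1$, and for $j>\gamma$ we have
\begin{equation}\label{eq-R}
tR_jA^{(j)}(x)+xR_{j-1}A(x)=(t+x)A(x)R_j.
\end{equation}

We next show by induction on $N$ that, for all $\alpha\le\gamma\le\beta$,
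\begin{equation}\label{eq-T}
T_N(\alpha,\beta)=\sum_{r\ge0}e_{p+r}(x_1,\ldots,x_N)\,
[t^r]\,L_\alpha A(x_1)\cdots A(x_N)R_\beta,
\end{equation}
where $p=\beta-\alpha$. If $p=0$, both sides equal $A(x_1)\cdots A(x_N)$. If $p>0$ and
$N=0$, both sides vanish. Suppose that $N>0$ and $\alpha<\gamma$, and put
$Y=A(x_2)\cdots A(x_N)R_\beta$. Splitting off the first step and applying the induction
hypothesis, we get
\[
T_N(\alpha,\beta)=\sum_{r\ge0}e_{p-1+r}(x_2,\ldots,x_N)\,
[t^r]\bigl(tA^{(\alpha)}(x_1)L_\alpha+x_1A(x_1)L_{\alpha+1}\bigr)Y.
\]
By \eqref{eq-L}, the expression in parentheses equals $(t+x_1)L_\alpha A(x_1)$. Now
\eqref{eq-T} follows from
\[
e_{p+r}(x_1,\ldots,x_N)=e_{p+r}(x_2,\ldots,x_N)+x_1e_{p+r-1}(x_2,\ldots,x_N).
\]
If $\alpha=\gamma<\beta$, we split off the last step instead and use \eqref{eq-R}.

Let $X=\prod_{i\ge1}A(x_i)=\sum_vF_vu_v$ and $K(t)=\langle L_\alpha XR_\beta,y\rangle$.
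By \eqref{eq-T},
\[
\wF_{W(\alpha,y,\beta)}=\sum_re_{p+r}\,[t^r]K(t).
\]
To compute $K(t)$, we may set the generators outside $\supp(y)$ equal to zero. The
generators of different components commute, so $K(t)$ is the product of the polynomials
$K^I(t)=\langle L_\alpha XR_\beta,y_I\rangle$. Define $\Phi^I(t)=E(t)K^I(t)$. Then
$K(t)=H(-t)\sum_r\Phi_rt^r$, which gives \eqref{eq-formula}. The coefficients of $K(t)$
are integer combinations of Stanley symmetric functions for $S_m$. The bound on the
height therefore follows from Theorem \ref{thm-eg}.

Finally, suppose that $I$ contains neither $\alpha$ nor $\beta$, and set the generators
outside $I$ equal to zero. The factor $B_{<\rho}(t)$ of $L_\alpha$ becomes either $1$ or
$B(t)$. Thus $L_\alpha$ becomes $A(-t)^{q_1}$, where $q_1$ is the number of lifts of $I$
in $[\alpha,\gamma]$. Likewise, $R_\beta$ becomes $A(-t)^{q_2}$, where $q_2$ is the
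number of lifts in $[\gamma,\beta]$. Since $q_1+q_2=q$, we obtain
$K^I(t)=H(-t)^qF_{y_I}$, and \eqref{eq-plain} follows.
\end{proof}

Suppose that $p\ge m$. By Proposition \ref{prop-bern}, the $r$-th summand of
\eqref{eq-formula} then consists of all terms whose first column has length $p+r$. So
in this case
\begin{equation}\label{eq-crit}
\wF_{W(\alpha,y,\beta)}\text{ is Schur positive}
\iff\text{every }\Phi_r\text{ is Schur positive.}
\end{equation}

We call a triple $(\alpha,y,\beta)$ \emph{clear} if $\beta-\alpha\ge m$ and $\supp(y)$
contains no element of $[\alpha,\beta-m]$. The second condition says that $y$ is a
product of generators $\sigma_j$ with $\beta-m<j<\alpha+m$. A clear triple is reduced,
because $\alpha\notin\supp(y)$. Moreover,
\[
W(\alpha,y,\beta)=s_{\alpha+1}\cdots s_\beta\,W(\beta,y,\beta).
\]
Put $i=\alpha+1$ and $p=\beta-\alpha$. By \eqref{eq-W2}, the coils \eqref{eq-coil} are
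exactly the elements given by clear triples with $p\ge n$, and $z$ is obtained from $y$
by replacing each $\sigma_j$ with $s_j$.

\begin{prop}\label{prop-coil}
Let $w$ be a coil, written as in \eqref{eq-coil}. Then $\wF_w=\Col_p(F_z)$, and this
function is an ordinary Stanley symmetric function.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop-formula} to the clear triple of $w$, with $\gamma=\alpha$.
Each component of $\supp(y)$ avoids $\alpha$ and $\beta$ and has one lift in
$[\alpha,\beta]$. By \eqref{eq-plain}, we get $\wF_w=\Col_p(F_y)=\Col_p(F_z)$.

Now read the same word, with the integer indices of \eqref{eq-coil}, in $\wS_{n'}$ for
some $n'>p+1$. The resulting element $w'$ is not full, since all its indices lie in
$[i,i+p-1]$. It is given by a reduced triple with the same $\alpha$ and $\beta$ and the
same word for $y$. Again each component avoids $\alpha$ and $\beta$ and has one lift in
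$[\alpha,\beta]$. Hence $F_{w'}=\Col_p(F_z)=\wF_w$.
\end{proof}

\begin{exam}
Let $n=4$, $\alpha=-1$ and $\beta=3$. The residue $1$ modulo $3$ occurs once in
$[-1,3]$, whereas the residue $2$ occurs twice. Taking $y=\sigma_1$ and $y=\sigma_2$,
we find
\[
\wF_{s_0s_1s_2s_3s_1}=e_4e_1-e_5=s_{2111},\qquad
\wF_{s_0s_1s_2s_3s_2}=e_4e_1-2e_5=s_{2111}-s_{11111}.
\]
The first element is a coil and the second is not. They have four and three reduced
words, respectively, in agreement with these expansions.
\end{exam}

For the converse we repeat the argument of Theorem \ref{thm-two}, this time removing
two columns.

\begin{prop}\label{prop-clear}
Let $(\alpha,y,\beta)$ be reduced and $w=W(\alpha,y,\beta)$. If $b(w)=m$ and $\wF_w$ is
Schur positive, then $(\alpha,y,\beta)$ is clear.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$. By Proposition \ref{prop-W}(2), the triple
$(\alpha,y,\beta-m)$ is reduced and represents $v=w^\flat$. In particular,
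$p=\beta-\alpha\ge m$. The function $\wF_v=e_m^\perp\wF_w$ is Schur positive.

\medskip\noindent\emph{Case 1: $v$ is full.}
Theorem \ref{thm-two} gives $b(v)=m$, so $(\alpha,y,\beta-m)$ is clear by induction.
Thus $\beta-2m\ge\alpha$, and each component of $\supp(y)$ has a lift in
$(\beta-2m,\alpha+m)$. Such a component avoids $\alpha$ and $\beta$ and has exactly two
lifts in $[\alpha,\beta]$. Proposition \ref{prop-formula}, with $\gamma=\alpha$, gives
\[
\sum_r\Phi_rt^r=H(-t)F_y.
\]
Hence $\Phi_1=-h_1^\perp F_y$. By \eqref{eq-crit} and Theorem \ref{thm-eg}, this forces
$y=1$. The triple is then clear.

\medskip\noindent\emph{Case 2: $v$ is not full.}
By Proposition \ref{prop-W}(1), some $j_0\in[\beta-2m,\alpha]$ lies outside $\supp(y)$.
Fix $\gamma\in[\alpha,\beta]$ congruent to $j_0$ modulo $m$. Write $y=y_1y_2$, where
$y_1$ is the product of the $y_I$ over the components $I$ that meet $[\alpha,\beta-m]$.
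We assume that $y_1\ne1$ and derive a contradiction.

Since $y_1(x)\in\{x,y(x)\}$ for all $x$, the triples $(\alpha,y_1,\beta)$ and
$(\alpha,y_1,\beta-m)$ are reduced. Let $w_1$ and $v_1$ be the corresponding elements of
$\wS_n$. Then $b(w_1)=m$ and $v_1=w_1^\flat$. We will compute the width of
$\tp(\wF_{v_1})$ in two ways.

We first determine the supports from Proposition \ref{prop-W}(1). The element $w_1$
could fail to be full only if $\beta-m=\alpha$ and $\alpha\notin\supp(y_1)$. This is
impossible because $\supp(y_1)$ meets $[\alpha,\beta-m]$. So $w_1$ is full. The residues
missing from $\supp(v_1)$ are represented by
\[
D=\{j\in[\beta-2m,\alpha]:j\notin\supp(y_1)\}.
\]
This set contains $j_0$. It is an interval, for otherwise some component of $\supp(y_1)$
would have a lift in $(\beta-2m,\alpha)$ and would not meet $[\alpha,\beta-m]$ modulo
$m$. Since $v_1\ne1$, it follows that $v_1$ is not full and $c(v_1)=1$.

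By Theorem \ref{thm-eg}, the height of $\wF_{v_1}$ is at most $n-1$. Hence
$\tp(\wF_{v_1})=\wF_{v_1^\flat}$ by Proposition \ref{prop-max}(2). Applying
Proposition \ref{prop-hook} to $w_1$ and to $v_1$, we obtain
\begin{equation}\label{eq-first}
\wid\bigl(\tp(\wF_{v_1})\bigr)=a(v_1)-1=a(w_1)-1.
\end{equation}
Note also that $a(w_1)\ge2$. Indeed, $\beta+1$ is not a maximum of $w_1$, by
\eqref{eq-disp}, and an inversion of $y_1$ supplies another residue that is not a
maximum.

For the second computation, write
\[
\wF_{w_1}=\sum_r\Col_{p+r}(\Phi_r)
\]
as in Proposition \ref{prop-formula}. Every component of $\supp(y_2)$ avoids $\alpha$
and $\beta$ and has one lift in $[\alpha,\beta]$. So the corresponding coefficients for
$w$ are $F_{y_2}\Phi_r$, and these are Schur positive by \eqref{eq-crit}.

Let $M$ be the maximum of $r+\hgt(\Phi_r)$ over the nonzero $\Phi_r$. Let $G$ be the sum
of $\tp(\Phi_r)$ over the indices $r$ that attain $M$. By \eqref{eq-top}, the product
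$\tp(F_{y_2})\,G$ is a nonempty sum of the nonzero Schur positive functions
$\tp(F_{y_2}\Phi_r)$. Therefore $G\ne0$.

Every $s_\lambda$ occurring in $\wF_{w_1}$ satisfies
\[
\lambda'_1\ge m>\lambda'_2,\qquad\lambda'_1+\lambda'_2\le p+M.
\]
The function $G$ is obtained by keeping the terms with $\lambda'_1+\lambda'_2=p+M$ and
deleting their first two columns. Put $d=p+M-m\ge0$. By the Pieri rule, $e_je_m$ is the
sum of the $s_\nu$ with $\nu'=(j+m-i,i)$ and $0\le i\le\min(j,m)$. If $j>d$, no such
$\nu$ is contained in $\lambda$. If $j=d$, containment forces
$\lambda'_1+\lambda'_2=p+M$ and $\nu'=(\lambda'_1,\lambda'_2)$. This $\nu$ does occur in
$e_de_m$, because $\lambda'_2<m$ and $\lambda'_2=p+M-\lambda'_1\le d$. Since
$\wF_{v_1}=e_m^\perp\wF_{w_1}$, we conclude that
\[
e_d^\perp\wF_{v_1}=G,\qquad e_j^\perp\wF_{v_1}=0\quad\text{for }j>d.
\]
As $G\ne0$, this means that $\tp(\wF_{v_1})=G$. But $\wF_{w_1}$ has width $a(w_1)\ge2$,
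so $\wid(G)\le a(w_1)-2$. This contradicts \eqref{eq-first}. Hence $y_1=1$, and the
triple is clear.
\end{proof}

Combining these results gives the classification.

\begin{thm}\label{thm-main}
For $w\in\wS_n$, the following statements are equivalent.
\begin{itemize}
\item[(1)] The function $\wF_w$ is Schur positive.
\item[(2)] Either $w$ is not full, or $w$ is a coil.
\item[(3)] The function $\wF_w$ is an ordinary Stanley symmetric function.
\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{prop-coil} shows that (2) implies (3), and Theorem \ref{thm-eg} shows
that (3) implies (1). Suppose that (1) holds and that $w$ is full. By Theorem
\ref{thm-two}, we have $b(w)=m$. Choose a minimum $\beta+1$ of $w$ and write
$w=W(\alpha,y,\beta)$. This triple is clear by Proposition \ref{prop-clear}. If
$\beta-\alpha=m$, then Proposition \ref{prop-W}(1) would give $\alpha\notin\supp(w)$.
Thus $\beta-\alpha\ge n$, and $w$ is a coil.
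\end{proof}

\section{Schur functions and dual $k$-Schur functions}\label{sec-app}

In this section we apply Theorem \ref{thm-main} to some special families. Schur and skew
Schur functions are Schur positive. So the first two parts of Lam's question, recalled
in the introduction, reduce to the same questions for ordinary permutations. For Schur
functions this gives a complete answer.

\begin{cor}
The function $\wF_w$ is a single Schur function if and only if $w$ is a rotation of a
vexillary permutation in $S_n$, or $w$ is a coil whose factor $z$ is vexillary.
\end{cor}

\begin{proof}
By Theorem \ref{thm-main}, we may assume that $w$ is not full or is a coil. For a coil,
Propositions \ref{prop-bern} and \ref{prop-coil} show that $\wF_w$ and $F_z$ have the same
nonzero Schur coefficients. The statement now follows from the characterization of
vexillary permutations \cite{LS,Sta}.
\end{proof}

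The $321$-avoiding case is the counterpart of Theorem \ref{thm-mcn}.

\begin{cor}\label{cor-321}
Let $w$ be full and $321$-avoiding. Then $\wF_w$ is Schur positive if and only if
$w=s_is_{i+1}\cdots s_{i+p-1}$ for some $i$ and $p$. In that case $\wF_w=e_p$.
\end{cor}

\begin{proof}
Let $w=W(\alpha,y,\beta)$ be a coil with $y\ne1$. Then $y(j)>y(j+1)>\alpha$ for some
$j\in(\beta-m,\alpha+m)$. Since $j+1<\beta$, the positions $j<j+1<\beta+1$ satisfy
$w(j)>w(j+1)>w(\beta+1)$. So a $321$-avoiding coil has $z=1$. The result follows from
Theorem \ref{thm-main} and Proposition \ref{prop-coil}.
\end{proof}

Finally, let $k=n-1$. An element $w\in\wS_n$ is called Grassmannian if
$w(1)<\cdots<w(n)$. These elements are in bijection with the partitions $\lambda$ with
$\lambda_1\le k$. The function $\wF_w$ is then the dual $k$-Schur function
$\mathfrak{S}^{(k)}_\lambda$, whose leading term in dominance order is $m_\lambda$
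\cite{Lam06,LM}.

\begin{cor}
The function $\mathfrak{S}^{(k)}_\lambda$ is Schur positive if and only if
$\lambda_1+\lambda'_1\le k+1$ or $\lambda_1=1$. In both cases
$\mathfrak{S}^{(k)}_\lambda=s_\lambda$.
\end{cor}

\begin{proof}
Up to rotation, the Grassmannian elements are those with at most one descent modulo $n$.
The ones that are not full are rotations of ordinary Grassmannian permutations in $S_n$.
Their Stanley symmetric functions are exactly the $s_\lambda$ with $\lambda$ contained in
an $r\times(n-r)$ rectangle for some $r$, that is, with $\lambda_1+\lambda'_1\le n$.

In the notation of the proof of Corollary \ref{cor-321}, a coil with $z\ne1$ has descents
at the distinct residues $j$ and $\beta$. A coil with $z=1$ has a single descent and
gives $e_p=s_{(1^p)}$. Theorem \ref{thm-main} now yields the statement.
\end{proof}

\section{Future directions}\label{sec-future}

We end with three questions that our arguments leave open.

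A Schur positive function expands positively in the fundamental quasisymmetric
functions. The proof of Proposition \ref{prop-clear} separates the terms of $\wF_w$ by
the length of their first column, so it uses more than this weaker kind of positivity.

\begin{prob}
Is $\wF_w$ Schur positive whenever it is a nonnegative combination of fundamental
quasisymmetric functions?
\end{prob}

Theorem \ref{thm-main} concerns infinitely many variables. With few variables the
negative terms can disappear, as they do for Postnikov's toric Schur polynomials
\cite{Pos}.

\begin{prob}
Let $w$ be full and not a coil. Determine the least $N$ for which
$\wF_w(x_1,\ldots,x_N)$ is not Schur positive.
\end{prob}

Lam, Schilling and Shimozono \cite{LSS} defined affine Stanley symmetric functions of
type $C$. There the natural positivity question concerns Schur's $Q$-functions.

\begin{prob}
Classify the affine Stanley symmetric functions of type $C$ that are nonnegative
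combinations of Schur $Q$-functions.
\end{prob}

\end{document}
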